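\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\step}[1]{\textrm{[#1]}}

\title{Phylogenetic Networks and the Kesten--Stigum Bound:\\ Steel's Conjecture Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When species hybridize or exchange genes, their history is a network, and different parts of the genome follow different trees inside it. The problem is to recover the network from the sequences at its $n$ leaves.

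For trees, Daskalakis, Mossel and Roch proved Steel's conjecture that $O(\log n)$ sites suffice when all edges are shorter than the Kesten--Stigum length $g^*$. For networks, the bounds on sequence length that we know of require the cycles to be disjoint.

We show that every normal network with a molecular clock, whatever the number and arrangement of its cycles, can be reconstructed in polynomial time from $O(\log n)$ loci of constant length, provided that its lineages speciate at intervals bounded below $g^*$. The result holds under the network multispecies coalescent, and the value $g^*$ is optimal. If the parents of each hybrid are contemporaries and there is no incomplete lineage sorting, one site per locus suffices. We also show that the literal analogue of Steel's conjecture is false: there are networks with arbitrarily short edges that require polynomially many loci of any fixed length.
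\end{abstract}

\section{Introduction}

We determine when a clock-like phylogenetic network can be reconstructed from a logarithmic amount of sequence data. The threshold is the same as for trees, but it applies to the time between speciations and not to the lengths of edges. We first review the tree problem and the network problem, and then state the results.

\medskip\noindent{\bf Trees and Ancestral Reconstruction.}
A tree on $n$ leaves with bounded edge lengths can be recovered from polynomially many sites~\cite{ESSW99}, and $\Omega(\log n)$ sites are necessary. Steel conjectured that $O(\log n)$ sites suffice in the two-state model when the edges are shorter than the Kesten--Stigum length $g^*$~\cite{KS66}. Mossel~\cite{Mos04} proved this for balanced trees, and showed that polynomially many sites are needed above $g^*$. Daskalakis, Mossel and Roch~\cite{DMR11} proved it for general trees with discretized edge lengths.

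The idea of these proofs is that short sequences reveal only short distances, but that below $g^*$ the sequence at an internal vertex can be estimated with an error that does not grow with its depth. One can therefore join nearby subtrees, estimate the sequences at the new roots, and measure short distances again. The algorithm of~\cite{DMR11} also has to recognize \emph{fake cherries}, which are pairs that look like siblings and are not. Roch~\cite{Roc10} showed that linear averages can serve as the ancestral estimates.

\medskip\noindent{\bf Network Background.}
In a network a vertex may have two parents, and each locus is inherited from one of them at random~\cite{JNST06}. The network multispecies coalescent~\cite{YDN12} adds a random delay before gene lineages merge, an effect known as incomplete lineage sorting. Combined with a molecular clock, this is a standard model for inferring introgression from sequences~\cite{FJRY20}. The complexity of a network is measured by its \emph{level}, the largest number of hybrids in a biconnected component.

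Most rigorous work concerns identifiability from infinite data. There are results from site patterns for level~1~\cite{GIJ21,ABR22} and level~2~\cite{EFG25}. At higher level there are results from gene tree frequencies~\cite{AABR25}, from long recombining sequences~\cite{FM18}, and from exact distances~\cite{Wil13,BHMS18}. The study of sequence length was begun by Frohn, Holtgrefe, van Iersel, Jones and Kelk~\cite{FHI25}. They treat level-1 networks under the two-state model, without a clock. Their bounds are logarithmic, polylogarithmic or polynomial according to the parameter regime. We know of no earlier bound on sequence length, even a polynomial one, for networks of unbounded level.

\medskip\noindent{\bf Our Results.}
We prove a logarithmic bound for clock-like normal networks~\cite{Wil10}. This class contains networks of level linear in $n$, and it allows both hybrid speciation and lateral transfer. Each locus has a constant number of sites, so no individual gene tree can be estimated.

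We follow the alternation of~\cite{DMR11} between ancestral estimates and local tests. Two difficulties are new. First, the correlation between two ancestral sequences is an average over many gene trees, and it does not determine when the two lineages diverged. We multiply correlations across the sites of a locus, which isolates the most recent divergence at any depth. Second, a hybrid forms a fake cherry with one of its parents, while its other parent may lie in a part of the network that has not been built yet. We remove the hybrid at once and record enough information to put it back later.

Several ingredients come from earlier work. The ancestral estimator is the balanced average used in~\cite{Roc10}. Taking the most recent divergence across loci is the principle of the GLASS method~\cite{MR10}. Bordewich, Huber, Moulton and Semple~\cite{BHMS18} showed that \emph{exact} shortest distances between \emph{all} pairs of leaves determine a clock-like normal network. Our test on the closest pair is a local and noise-tolerant version of their approach.

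\subsection{Formal Definitions and Main Results}\label{sec:defs}

\paragraph{Networks.}
A \emph{network} is a directed acyclic graph without parallel edges. It has one root, of out-degree $2$, and $n\ge2$ leaves of in-degree $1$, labelled by $[n]$. Every other vertex is a \emph{tree vertex} (in-degree $1$, out-degree $2$) or a \emph{hybrid} (in-degree $2$, out-degree $1$). An edge is a \emph{hybrid edge} if it enters a hybrid, and a \emph{tree edge} otherwise. Every vertex counts as its own ancestor and descendant.

A network is \emph{normal} if every non-leaf vertex has a child that is not a hybrid, and neither parent of a hybrid is an ancestor of the other. The parents of a hybrid are then tree vertices, which we call \emph{donors}. The root and the remaining tree vertices are \emph{speciations}. Deleting the hybrid edges and suppressing the donors gives the \emph{vertical forest}, whose edges we call \emph{branches}. Its components are rooted at the root and at the hybrids, and its leaves are the leaves of the network.

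Every vertex has a \emph{date} $t(v)\ge0$. Leaves have date $0$, and a parent is at least as old as its child. The length of an edge or a branch is the difference between the dates of its ends. The network is \emph{temporal}~\cite{BSS06} if all hybrid edges have length $0$.

\paragraph{Model of Evolution.}
The two edges entering a hybrid carry \emph{inheritance probabilities} that sum to $1$. We attach an infinite edge above the root, and give every edge $e$ a \emph{coalescence rate} $\kappa_e\in(0,\infty]$.

The gene tree $G$ of a locus is generated backward in time. One lineage starts at each leaf. Inside an edge $e$, each pair of lineages merges at rate $\kappa_e$. At a hybrid, each lineage independently chooses an incoming edge according to the inheritance probabilities. If all rates are infinite, lineages merge as soon as they meet, and we obtain the model of~\cite{JNST06}. We write $\tau(x,y)$ for the date at which the lineages of the leaves $x$ and $y$ merge.

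Given $G$, the $m$ sites of the locus evolve independently down $G$. Each follows a Markov chain on a finite set with rate matrix $Q$, started from its stationary law $\pi$. We assume that $Q$ has a negative real eigenvalue, as every irreducible reversible chain does. We scale time so that there is a real function $\psi$ with
\[
Q\psi=-\psi,\qquad \sum_s\pi(s)\psi(s)^2=1,
\]
and we put $\Psi=\max|\psi|$. In the two-state symmetric (CFN) model the states are $\pm1$ and $\psi(s)=s$. In these units the Kesten--Stigum length is
\[
g^*=\frac{\ln2}{2}.
\]
The data are the leaf states at $k$ independent loci.

\begin{definition}[The Class $\ncal$]
For $0<f\le g$, $0<\gamma\le1/2$ and $0<\kappa\le\infty$, let $\ncal(f,g,\gamma,\kappa)$ be the set of dated normal networks such that:
\begin{itemize}
\item \step{Tree Edges} Every tree edge has length at least $f$;
\item \step{Branches} Every branch and every hybrid edge has length at most $g$;
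\item \step{Inheritance} Every inheritance probability is at least $\gamma$;
\item \step{Coalescence} Every coalescence rate is at least $\kappa$.
\end{itemize}
\end{definition}

Our algorithms are given $f,g,\gamma,\kappa$ and $\psi$. The \emph{topology} of a network is its rooted, leaf-labelled directed graph.

\begin{theorem}[Main Result]\label{thm:main}
Let $g<g^*$. There are constants $m=m(f,g,\gamma,\kappa)$ and $C=C(f,g,\gamma,\kappa,\Psi)$, and a polynomial-time algorithm, with the following property. For every network in $\ncal(f,g,\gamma,\kappa)$, given $k\ge C\ln(n/\delta)$ loci of $m$ sites each, the algorithm returns the topology with probability at least $1-\delta$. On the same event, it returns the date of every speciation and every donor to within $f/5$.
\end{theorem}

\begin{theorem}[Single Sites]\label{thm:single}
Let $g<g^*$. There is a polynomial-time algorithm that returns the topology of every temporal network in $\ncal(f,g,\gamma,\infty)$, with probability at least $1-\delta$, from
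\[
k\ge\frac{C(g,\Psi)}{\gamma^2f^2}\,\ln(n/\delta)
\]
loci of one site each.
\end{theorem}

\begin{corollary}[Long Branches]\label{cor:poly}
For arbitrary $g$, both theorems hold with $k=n^{O(1)}\ln(n/\delta)$, where the exponent depends only on the fixed parameters. In particular, in both settings the law of one locus determines the topology within the class.
\end{corollary}

The value $g^*$ cannot be increased. The class contains the complete binary trees with edge length $g$ and infinite coalescence rates. For these, when $g>g^*$, the CFN model requires $n^{\Omega(1)}$ sites~\cite{Mos04}. The next result shows that the bound on branches cannot be replaced by a bound on edges, however small.

\begin{theorem}[Short Edges Are Not Enough]\label{thm:lower}
Consider the CFN model with infinite coalescence rates, and fix $\ell>0$ and $m\ge1$. There is $c=c(\ell,m)>0$ such that the following holds for every $n=3\cdot2^J+1$ with $J\ge1$. There are two temporal normal networks on $[n]$ with different topologies, in which all tree edges have length $\ell$ and all inheritance probabilities are $1/2$. Any method that recovers each of them with probability at least $2/3$ needs at least $\frac13((n-1)/3)^{c}$ loci of $m$ sites.
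\end{theorem}

\subsection{Organization of the Paper}

Sections~\ref{sec:anc} and~\ref{sec:dist} contain the statistical part of the argument, and Section~\ref{sec:tests} contains the combinatorial part. The algorithm is given in Section~\ref{sec:alg}. We analyze one iteration in Section~\ref{sec:induction} and prove the theorems in Section~\ref{sec:proofs}.

\subsection{Notation}

We fix $N\in\ncal(f,g,\gamma,\kappa)$ and write $x\wedge y=\min(x,y)$. Let $V^*$ be the set of leaves and speciations of $N$, so that $|V^*|<2n$. For $u\in V^*$, the \emph{clade} $T_u$ is the subtree of the vertical forest rooted at $u$. Two vertices of $V^*$ are \emph{separated} if neither is an ancestor of the other in $N$. For any two vertices, $\mu(u,v)$ denotes the least date of a common ancestor.

\section{Ancestral Sequences}\label{sec:anc}

We estimate the state at $u$ from the leaves of $T_u$ alone. The lineages of these leaves meet no hybrid before they reach $u$.

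\begin{definition}[Clade Average]
Consider one site, with leaf states $\sigma_x$. For a leaf $x$, let $Y_x=\psi(\sigma_x)$. For a speciation $u$ with children $u',u''$ in the vertical forest, let $Y_u=(Y_{u'}+Y_{u''})/2$.
\end{definition}

Thus $Y_u=\sum_xw_u(x)\psi(\sigma_x)$, where the sum is over the leaves of $T_u$, and $w_u(x)=2^{-j}$ if $x$ lies $j$ branches below $u$. The weights sum to $1$ and depend only on the topology. The next proposition says that below $g^*$ the noise in $Y_u$ has the same order $e^{-t(u)}$ as the signal. Put
\[
B=\begin{cases}7\Psi\,(1-e^{2g}/2)^{-1/2}&\text{if }g<g^*,\\ \Psi\,n^{g/\ln2}&\text{if }g\ge g^*.\end{cases}
\]

\begin{proposition}[Noise of the Clade Average]\label{prop:noise}
For every $u\in V^*$ and almost every gene tree $G$,
\[
\E[Y_u^4\mid G]^{1/4}\le B\,e^{-t(u)}.
\]
\end{proposition}

\begin{proof}
Every path from $u$ to a leaf of $T_u$ has at least $t(u)/g$ branches, so $2^{t(u)/g}\le n$. Since $|Y_u|\le\Psi$, this settles the case $g\ge g^*$.

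Let $g<g^*$, put $\alpha=e^{2g}/2<1$, and condition on $G$. For a point $L$ of $G$, let $\sigma_L$ be its state, and let $w(L)$ be the total $w_u$-weight of the leaves below it. Put $t_i=\max(t(u)-ig,0)$ and
\[
A_i=e^{-t_i}\sum_{L\text{ at date }t_i}w(L)\psi(\sigma_L).
\]
Then $|A_0|\le\Psi e^{-t(u)}$, and $A_i=Y_u$ once $t_i=0$.

Suppose $t_i>0$. We claim that $w(L)\le2^{-i}$ for every $L$ at date $t_i$. The leaves of $T_u$ below $L$ have merged by date $t_i\le t(u)$, so they all lie below a single point of $T_u$ at that date. Branches have length at most $g$, so at least $i$ speciations of $T_u$ lie strictly above that point. This proves the claim.

Now write $A_{i+1}-A_i=\sum_L\xi_L$, summing over the points $L$ at date $t_i$, where
\[
\xi_L=e^{-t_{i+1}}\sum_{L'\text{ below }L\text{ at date }t_{i+1}}w(L')\psi(\sigma_{L'})-e^{-t_i}w(L)\psi(\sigma_L).
\]
Given the states at all dates $\ge t_i$, these variables are independent. They have mean zero because $Q\psi=-\psi$. Moreover $|\xi_L|\le2\Psi w(L)e^{(i+1)g-t(u)}$. Listing them in order of increasing $i$ expresses $Y_u-A_0$ as a martingale with bounded increments. Since $\sum_Lw(L)^2\le2^{-i}$, the squares of the bounds sum to at most
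\[
4\Psi^2e^{-2t(u)}\sum_{i\ge0}e^{2(i+1)g}2^{-i}\le\frac{8\Psi^2e^{-2t(u)}}{1-\alpha}=:\nu.
\]
By Azuma's inequality, $|Y_u-A_0|\ge x$ has probability at most $2e^{-x^2/(2\nu)}$. Integrating gives $\E[(Y_u-A_0)^4\mid G]\le16\nu^2$. Hence the $L^4$ norm of $Y_u$ is at most $\Psi e^{-t(u)}+2\sqrt\nu\le Be^{-t(u)}$.
\end{proof}

\section{Estimating Divergence Times}\label{sec:dist}

\paragraph{Products Across Sites.}
Let $u,v\in V^*$ be separated. Their clades are then disjoint. For one locus, let $Y_u^j$ be the clade average at site $j$, and define
\[
X(u,v)=\prod_{j=1}^mY_u^jY_v^j,\qquad
\Xi(u,v)=\sum_{x,y}w_u(x)w_v(y)e^{-2\tau(x,y)},\qquad
M(u,v)=\E[\Xi(u,v)^m].
\]
We estimate $M$ by a median of means (see~\cite{LM19}). Given $\eps>0$, take $r=\lceil8\ln(2n^2/\delta)\rceil$ disjoint groups of $\lceil4B^{4m}/\eps^2\rceil$ loci each. Average $X(u,v)$ within each group, and let $\widehat M(u,v)$ be a median of the $r$ averages.

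\begin{proposition}[Accuracy of $\widehat M$]\label{prop:conc}
Let $\ecal(\eps)$ be the event that
\[
|\widehat M(u,v)-M(u,v)|\le\eps\,e^{-m(t(u)+t(v))}\qquad\text{for all separated }u,v\in V^*.
\]
Then $\ecal(\eps)$ has probability at least $1-\delta$.
\end{proposition}

\begin{proof}
For distinct leaves $x,y$, conditioning on the stationary state at the point where their lineages merge gives $\E[\psi(\sigma_x)\psi(\sigma_y)\mid G]=e^{-2\tau(x,y)}$. Hence $\E[Y_uY_v\mid G]=\Xi(u,v)$. The sites are independent given $G$, so $\E X(u,v)=M(u,v)$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:noise},
\[
\E X(u,v)^2=\E\big[\E[Y_u^2Y_v^2\mid G]^m\big]\le B^{4m}e^{-2m(t(u)+t(v))}.
\]
By Chebyshev's inequality, a group average violates the required bound with probability at most $1/4$. By Hoeffding's inequality, the median violates it with probability at most $e^{-r/8}$. There are fewer than $2n^2$ pairs.
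\end{proof}

\paragraph{The Most Recent Divergence.}
For large $m$, the moment $M(u,v)$ is dominated by the loci at which the two clades merge as recently as the network allows. To make this precise we use a fact about Kingman's coalescent~\cite{Kin82}. For every $x>0$ there is $\rho(x)>0$ such that any finite number of lineages, with pairs merging at rate $1$, all merge within time $x$ with probability at least $\rho(x)$. Indeed, the time needed is dominated by $\sum_{j\ge2}E_j/\binom j2$, with independent standard exponentials $E_j$, and this convergent series is smaller than $x$ with positive probability. We set $\rho(\infty)=1$.

\begin{proposition}[Moments and Divergence Times]\label{prop:softmin}
Let $u,v\in V^*$ be separated, let $\mu=\mu(u,v)$, and let $0<s\le f$. Then
\[
\rho(\kappa s)^3\,\gamma^{(2\mu-t(u)-t(v))/f}\,e^{-2m(\mu+s)}\le M(u,v)\le e^{-2m\mu}.
\]
\end{proposition}

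\begin{proof}
Let $x$ be a leaf of $T_u$ and $y$ a leaf of $T_v$. Every ancestor of $x$ either lies on the path of tree edges from $u$ to $x$ or is an ancestor of $u$, and likewise for $y$ and $v$. Since $u$ and $v$ are separated, every common ancestor of $x$ and $y$ is a common ancestor of $u$ and $v$. Thus $\tau(x,y)\ge\mu$, which gives the upper bound.

For the lower bound, let $z$ be a common ancestor of $u$ and $v$ with date $\mu$. No common ancestor with date $\mu$ is a hybrid, since its child would be a younger common ancestor. It follows that $z$ is a tree vertex or the root, and that any two paths $P_u,P_v$ from $z$ to $u,v$ share only $z$. Each hybrid on these paths is followed by a tree edge. The paths therefore contain at most $(2\mu-t(u)-t(v))/f$ hybrids in all.

The genealogy of a subset of the leaves has the law of the same process started from that subset. We may therefore follow only the leaves of $T_u$ and $T_v$. Consider these requirements:
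\begin{enumerate}
\item The lineages from $T_u$ all merge within the edge above $u$, and those from $T_v$ all merge within the edge above $v$;
\item The two resulting lineages follow $P_u$ and $P_v$;
\item They merge within time $s$ in the edge above $z$.
\end{enumerate}
The three edges involved are distinct and have length at least $s$. Reveal the process one edge and one hybrid at a time, from the leaves upward. Given that the earlier requirements hold, each of the three merging requirements has probability at least $\rho(\kappa s)$, and each required choice at a hybrid has probability at least $\gamma$. When all of them hold, $\Xi(u,v)\ge e^{-2(\mu+s)}$.
\end{proof}

\section{Local Tests}\label{sec:tests}

\paragraph{Reductions.}
The algorithm dismantles $N$ by two operations.

\begin{definition}[Stages]
A \emph{stage} is a dated graph obtained from $N$ by a sequence of the following reductions:
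\begin{itemize}
\item \step{Cherry} If both children of a speciation are leaves, delete them. The speciation becomes a leaf and keeps its date.
\item \step{Hybrid} If the child of a hybrid is a leaf, delete the leaf and the hybrid, and suppress the two parents of the hybrid.
\end{itemize}
\end{definition}

Each reduction lowers the number of leaves by one. The leaves of a stage belong to $V^*$ and may have positive dates.

\begin{lemma}[Properties of Stages]\label{lem:stage}
A stage $R$ with at least two leaves is a normal network satisfying \step{Tree Edges} and \step{Branches}. Its leaves are pairwise separated in $N$, and the value of $\mu$ on a pair of them is the same in $R$ as in $N$.
\end{lemma}

\begin{proof}
Suppressing a donor joins two tree edges into one. This creates no parallel edges and no new ancestry, and it changes no remaining branch or hybrid edge. The first assertion follows.

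By induction, $R$ is obtained from the subgraph of $N$ induced by the ancestors of its leaves by suppressing donors that have lost their hybrid child. Indeed, each reduction deletes exactly those vertices that are no longer ancestors of a leaf. So no leaf of $R$ is an ancestor of another in $N$. Finally, if a suppressed donor is a common ancestor of two leaves, then so is the lower end of the edge of $R$ that contains it, and that vertex is younger.
\end{proof}

For the rest of this section, fix a stage $R$ with at least two leaves. Let $t_*$ be the least date of a speciation or donor in $R$, not counting its leaves. Call such a speciation or donor \emph{early} if its date is less than $t_*+f$.

\begin{lemma}[Early Vertices]\label{lem:early}
The following hold in $R$.
\begin{enumerate}
\item Every leaf has date at least $t_*-2g$.
\item An early vertex has exactly two leaves below it. For a speciation, they are its children. For a donor, they are its non-hybrid child and the child of its hybrid child.
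\item The minimum of $\mu$ over pairs of distinct leaves is $t_*$. If $\mu(u,v)<t_*+f$, then $u$ and $v$ are the two leaves below an early vertex with date $\mu(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch above a leaf ends at a speciation, which has date at least $t_*$, or at a hybrid, which has date at least $t_*-g$. This gives (1). Each vertex named in (2) is entered by a tree edge whose upper end has date less than $t_*+f$. It is therefore not a hybrid and has date less than $t_*$, so it is a leaf. For (3), a youngest common ancestor of two leaves is not a hybrid, so it is a speciation or a donor. Now apply (2).
\end{proof}

\paragraph{Witnesses.}
By Lemma~\ref{lem:early}, a pair of leaves that is nearly closest is either a true cherry or a fake cherry below a donor. In a true cherry $\{u,v\}$ we have $\mu(u,z)=\mu(v,z)$ for every other leaf $z$. The next proposition shows that a fake cherry violates this symmetry, in only one direction, and at a nearby date.

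\begin{proposition}[Fake Cherries Have Witnesses]\label{prop:witness}
Let $p$ be an early donor with non-hybrid child $a$ and hybrid child $h$. Let $u$ be the child of $h$, and let $q$ be the other parent of $h$. Let $b$ be any leaf reached from $q$ by tree edges. Then:
\begin{enumerate}
\item \step{Two Routes} For every leaf $z\notin\{u,a\}$, we have $\mu(u,z)=\mu(a,z)\wedge\mu(q,z)$;
\item \step{Gap} If $z$ is a descendant of $q$, then $\mu(q,z)=t(q)$, and otherwise $\mu(q,z)\ge t(q)+f$;
\item \step{Witness} We have $b\notin\{u,a\}$, $\mu(u,b)=t(q)$ and $\mu(a,b)\ge t(q)+f$;
\item \step{Locality} $t(q)+f\le t_*+3g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ancestors of $u$ are $u$, $h$, and the ancestors of $p$ and $q$. The ancestors of $a$ are $a$ and the ancestors of $p$. None of $u,h,a$ is an ancestor of $z$, which proves (1). The edge entering $q$ is a tree edge, so every proper ancestor of $q$ has date at least $t(q)+f$. This proves (2).

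The leaf $u$ cannot be reached from $q$ by tree edges. By normality $q$ is not an ancestor of $p$, and hence not of $a$. So $b\notin\{u,a\}$, and no vertex on the path from $q$ to $b$ is an ancestor of $a$. Every other ancestor of $b$ is a proper ancestor of $q$. Hence $\mu(a,b)\ge t(q)+f$, and (1) and (2) give $\mu(u,b)=t(q)$.

Finally, $t(q)\le t(h)+g\le t(p)+g<t_*+f+g$, and $f\le g$. This proves (4).
\end{proof}

\section{Reconstruction Algorithm}\label{sec:alg}

\subsection{Description of the Algorithm}

The algorithm keeps a set $U$ of active vertices, which will be the leaves of a stage. It stores the clade averages of each active vertex at all sites of all loci. The estimate of $\mu$ is
\[
\hat d(u,v)=-\frac1{2m}\ln\widehat M(u,v),
\]
with $\hat d(u,v)=+\infty$ if $\widehat M(u,v)\le0$. The parameters $m$ and $\eps$ are set in Section~\ref{sec:induction}. Ties are broken arbitrarily, and the algorithm reports failure if a step is undefined.

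\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}\small
\textbf{Algorithm} \textsc{Network Picking}\\
\textit{Input:} Leaf states at $k$ loci. \quad\textit{Output:} A network, with estimated dates $\hat t$.

\smallskip
\textbf{0) Initialization.} Set $U:=[n]$. For $x\in U$, set $Y_x:=\psi(\sigma_x)$ and $\hat t(x):=0$.

\smallskip
\textbf{1) Reduction.} While $|U|>1$:
\begin{itemize}
\item \step{Closest Pair} Choose distinct $u,v\in U$ minimizing $\hat d(u,v)$.
\item \step{Cutoff} Set $c:=\hat d(u,v)+4g$ and $D:=\hat d\wedge c$.
\item \step{Witnesses} Compute $\Wit(u,v):=\{z\in U\setminus\{u,v\}: D(u,z)\le D(v,z)-f/2\}$, and likewise $\Wit(v,u)$.
\item \step{Cherry} If both sets are empty, replace $u$ and $v$ in $U$ by a new vertex $s$. Set $Y_s:=(Y_u+Y_v)/2$ and $\hat t(s):=\hat d(u,v)$. Record $(s;u,v)$.
\item \step{Hybrid} Otherwise, name the pair so that $\Wit(u,v)\ne\emptyset$. Create vertices $p,q$ and set
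\[
\hat t(p):=\hat d(u,v),\qquad \hat t(q):=\min_{z\in\Wit(u,v)}D(u,z),
\]
\[
W:=\{z\in\Wit(u,v):D(u,z)\le\hat t(q)+f/2\}.
\]
Remove $u$ from $U$ and record $(u,v,p,q,W)$.
\end{itemize}

\textbf{2) Reassembly.} Start from the last active vertex and read the records in reverse order:
\begin{itemize}
\item \step{Cherry} For $(s;u,v)$, attach $u$ and $v$ as the children of $s$.
\item \step{Hybrid} For $(u,v,p,q,W)$, consider the non-hybrid vertices that have estimated date less than $\hat t(q)$ and are ancestors of every element of $W$. Let $y$ be the one that is an ancestor of all the others. Subdivide the edge entering $y$ by $q$, and the edge entering $v$ by $p$. Add a hybrid with parents $p,q$ and child $u$.
\end{itemize}
\end{minipage}}
\end{center}

\paragraph{Implementation.}
Fewer than $2n$ vertices are ever active. Computing $\widehat M$ for all pairs therefore takes $O(n^2km)$ arithmetic operations. The remaining work is polynomial in $n$.

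\subsection{Example}

Take three leaves $a,u,b$. The lineages of $u$ and $b$ split at date $2$, and the root has date $3$. At date $1$, a fraction of the genome is transferred from the lineage of $a$ into that of $u$. The donors are a vertex $p$ at date $1$ above $a$ and a vertex $q$ at date $2$ above $b$. Thus $\mu(u,a)=1$, $\mu(u,b)=2$ and $\mu(a,b)=3$.

The closest pair is the fake cherry $\{u,a\}$. The leaf $b$ is closer to $u$ than to $a$, so $u$ is removed, with $\hat t(q)\approx2$ and $W=\{b\}$. Next, $a$ and $b$ are joined. During reassembly, $p$ is placed above $a$, and $q$ is placed on the edge that is ancestral to $b$ at date $2$. In a larger network, that edge may be discovered many iterations after $u$ has been removed.

\section{Analysis I: One Iteration}\label{sec:induction}

\paragraph{Parameters.}
Set
\[
\eta=\frac f5,\qquad p_0=\rho(\kappa\eta/3)^3\gamma^{14g/f},\qquad m=\Big\lceil\frac{3\ln(2/p_0)}{2\eta}\Big\rceil,\qquad \eps=\frac12e^{-14mg}.
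\]
Throughout this section we assume the event $\ecal(\eps)$ of Proposition~\ref{prop:conc}. This event is defined in terms of the true clades of $N$. We may therefore apply it to whichever stage the algorithm reaches, although the order of the reductions depends on the data.

\begin{proposition}[Accuracy of Local Distances]\label{prop:local}
Let $R$ be a stage with at least two leaves, and let $c\le t_*+5g$. For all distinct leaves $u,v$ of $R$,
\[
|\hat d(u,v)\wedge c-\mu(u,v)\wedge c|\le\eta.
\]
\end{proposition}

\begin{proof}
The leaves $u,v$ are separated by Lemma~\ref{lem:stage}, and $t(u),t(v)\ge t_*-2g$ by Lemma~\ref{lem:early}. Hence
\[
|\widehat M-M|\le\eps\,e^{4mg-2mt_*}=\tfrac12e^{-2m(t_*+5g)}\le\tfrac12e^{-2mc}.
\]
The ratio of $\max(\widehat M,e^{-2mc})$ to $\max(M,e^{-2mc})$ therefore lies in $[1/2,3/2]$. With $d=-\frac1{2m}\ln M$, this gives
\[|\hat d\wedge c-d\wedge c|\le\frac{\ln2}{2m}\le\frac\eta3.
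\]
By Proposition~\ref{prop:softmin}, $d\ge\mu$. So if $\mu\ge c$, then $d\wedge c=\mu\wedge c$. If $\mu<c$, then $2\mu-t(u)-t(v)\le14g$, and the same proposition with $s=\eta/3$ gives
\[
d\le\mu+\frac\eta3+\frac{\ln(1/p_0)}{2m}\le\mu+\frac{2\eta}3.\qedhere
\]
\end{proof}

\begin{proposition}[Correctness of One Iteration]\label{prop:step}
Suppose that $U$ is the leaf set of a stage $R$, that $|U|\ge2$, and that the stored averages are the true clade averages. Then the next iteration performs a reduction of $R$, and the stored averages remain correct. Moreover:
\begin{enumerate}
\item If it records $(s;u,v)$, then $u$ and $v$ are the children of a speciation $s$, and $|\hat t(s)-t(s)|\le\eta$.
\item If it records $(u,v,p,q,W)$, then $u$ is the child of a hybrid with parents $p$ and $q$, and $v$ is the non-hybrid child of $p$. Both $\hat t(p)$ and $\hat t(q)$ are within $\eta$ of the true dates. Every element of $W$ is a descendant of $q$, and $W$ contains a leaf reached from $q$ by tree edges.
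\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:local} with cutoff $t_*+5g$, together with Lemma~\ref{lem:early}(3). The chosen pair satisfies $|\hat d(u,v)-t_*|\le\eta$ and $\mu(u,v)\le t_*+2\eta<t_*+f$. It therefore consists of the two leaves below an early vertex, and $\hat d(u,v)$ is within $\eta$ of the date of that vertex. The cutoff $c$ used by the algorithm lies in $[t_*+3g,t_*+5g]$. Hence
\begin{equation}\label{eq:D}
|D(x,z)-\mu(x,z)\wedge c|\le\eta\qquad\text{for all distinct }x,z\in U.
\end{equation}

Suppose first that the early vertex is a speciation $s$. Then $\mu(u,z)=\mu(v,z)$ for all other leaves $z$. Since $2\eta<f/2$, both witness sets are empty. The algorithm performs the cherry reduction. The children of $s$ in the vertical forest of $N$ are $u$ and $v$, so the new average is $Y_s$.

Suppose now that the early vertex is a donor $p$. Use the notation of Proposition~\ref{prop:witness}, so that the chosen pair is $\{u,a\}$. By \step{Two Routes}, $\mu(u,z)\le\mu(a,z)$ for all other leaves $z$. By~\eqref{eq:D}, $\Wit(a,u)$ is then empty. By \step{Witness} and \step{Locality},
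\[
D(u,b)\le t(q)+\eta,\qquad D(a,b)\ge t(q)+f-\eta.
\]
Since $f-2\eta\ge f/2$, we get $b\in\Wit(u,a)$. So the algorithm removes the correct leaf, with $v=a$.

Let $z\in\Wit(u,a)$. By~\eqref{eq:D}, $\mu(u,z)\wedge c<\mu(a,z)\wedge c$. Thus $\mu(u,z)<c$, and \step{Two Routes} forces $\mu(u,z)=\mu(q,z)$. It follows that
\[
|D(u,z)-\mu(q,z)|\le\eta.
\]
Since $\mu(q,z)\ge t(q)$, with equality for $z=b$, we obtain $|\hat t(q)-t(q)|\le\eta$. Also $D(u,b)\le\hat t(q)+2\eta$, so $b\in W$. Finally, every $z\in W$ satisfies
\[
\mu(q,z)\le t(q)+f/2+2\eta<t(q)+f,
\]
and is therefore a descendant of $q$ by \step{Gap}.
\end{proof}

\section{Analysis II: Completing the Proofs}\label{sec:proofs}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g<g^*$ the quantity $B$ does not depend on $n$. So Proposition~\ref{prop:conc} uses $O(B^{4m}\eps^{-2}\ln(n/\delta))=O(\ln(n/\delta))$ loci. Assume that $\ecal(\eps)$ holds. By Proposition~\ref{prop:step}, the algorithm passes through a sequence of stages $N=R_n,R_{n-1},\ldots,R_1$, where $R_i$ has $i$ leaves. Every speciation and every donor receives a date that is correct to within $\eta=f/5$.

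We show by induction on $i$ that reassembly produces $R_i$. The stage $R_1$ is a single vertex. A cherry record is clearly reversed correctly. Consider a hybrid record $(u,v,p,q,W)$ that leads from $R_{i+1}$ to $R_i$. The vertex $p$ belongs on the edge entering $v$, so it remains to locate $q$.

Let $y_0$ be the non-hybrid child of $q$ in $R_{i+1}$. By normality $y_0\ne p$, so $y_0$ is a vertex of $R_i$, and $q$ belongs on the edge entering it. The elements of $W$ are descendants of $q$ other than $u$, and hence descendants of $y_0$. Also $t(y_0)\le t(q)-f$, so $\hat t(y_0)<\hat t(q)$. Thus $y_0$ is one of the vertices considered by the algorithm.

Let $b\in W$ be reached from $q$ by tree edges. Every vertex considered by the algorithm is an ancestor of $b$. It therefore lies on the path from $y_0$ to $b$, or is a proper ancestor of $q$ in $R_{i+1}$. In the second case its date is at least $t(q)+f$, so its estimated date exceeds $\hat t(q)$, which is excluded. All the vertices considered are thus descendants of $y_0$. The algorithm chooses $y=y_0$ and produces $R_{i+1}$.
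\end{proof}

\subsection{Temporal Networks and Single Sites}

In this subsection $N$ is temporal, $\kappa=\infty$ and $m=1$. Every stage is then temporal. Fix a stage $R$ with at least two leaves. The leaves of a clade merge by the time they reach its root, so each leaf of $R$ has a single lineage. For leaves $u,v$ of $R$,
\[
M(u,v)=\E\,e^{-2\tau(u,v)},
\]
where $\tau(u,v)$ is the date of the vertex at which their lineages meet.

With one site we cannot isolate the most recent divergence. We use instead the fact that a newly formed hybrid agrees with one of its two parents, which makes a triangle inequality tight. For distinct leaves, define the \emph{scores}
\[
S(u,v)=M(u,v),\qquad S(u;a,b)=M(u,a)+M(u,b)-M(a,b).
\]
Call $(u;a,b)$ a \emph{trio} if $u$ is the child of a hybrid and $a,b$ are the non-hybrid children of its two parents. Put
\[
s_*=e^{-2t_*},\qquad\Delta=\gamma(1-e^{-2f})\le\tfrac12.
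\]

\begin{proposition}[Scores Detect Reductions]\label{prop:score}
The largest score equals $s_*$. A pair with score greater than $(1-\Delta)s_*$ is a cherry. If a triple $(u;a,b)$ has score greater than $(1-\Delta)s_*$, then either it is a trio, or $u$ forms a cherry with $a$ or $b$. In the second case, that cherry has the same score as the triple.
\end{proposition}

\begin{proof}
Write $x_{uv}=e^{-2\tau(u,v)}$, so that $x_{uv}\le s_*$. In a gene tree, $x_{ab}\ge x_{ua}\wedge x_{ub}$. Therefore
\begin{equation}\label{eq:ultra}
x_{ua}+x_{ub}-x_{ab}\le\max(x_{ua},x_{ub}),
\end{equation}
and no score exceeds $s_*$.

Consider a speciation or donor with date $t_*$. If it is a speciation, its children form a cherry with score $s_*$. If it is a donor, then the other parent of its hybrid also has date $t_*$, and Lemma~\ref{lem:early} gives a trio $(u;a,b)$. When the lineage of $u$ moves to the parent of $a$, we have $x_{ua}=s_*$ and $x_{ub}=x_{ab}$. The other choice is symmetric. So the trio has score $s_*$.

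Now consider a pair $(u,v)$ with $A=\{v\}$, or a triple $(u;a,b)$ with $A=\{a,b\}$. Let $P$ be the probability that the lineage of $u$ meets the lineage of some leaf of $A$ at an early vertex. By~\eqref{eq:ultra}, the score is at most $s_*(P+(1-P)e^{-2f})$. A score greater than $(1-\Delta)s_*$ thus forces $P>1-\gamma$.

The edge above a tree vertex has length at least $f$. So the only early vertex that the lineage of $u$ can visit is the first speciation or donor that it reaches. We use Lemma~\ref{lem:early}(2) and distinguish cases according to the parent of $u$.
\begin{itemize}
\item If the parent is a speciation, then $P>0$ only if it is early and the sibling of $u$ is in $A$.
\item If the parent is a donor, then $P>0$ only if it is early. The only other lineage that can visit it comes from its hybrid child, and does so with probability at most $1-\gamma$. Hence $P\le1-\gamma$.
\item If the parent is a hybrid, then $P>0$ only if both of its parents are early. In that case $u$ belongs to a trio $(u;a',b')$. If $a'\notin A$, then with probability at least $\gamma$ the lineage of $u$ moves to the parent of $a'$, where it meets no lineage from $A$. The same holds for $b'$. Hence $P>1-\gamma$ requires $A=\{a',b'\}$.
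\end{itemize}
Finally, if $\{u,a\}$ is a cherry, then $M(u,b)=M(a,b)$, and so $S(u;a,b)=S(u,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We modify the iteration as follows. Compute all scores from $\widehat M$, and let $\widehat S$ be the largest. If some pair has estimated score at least $(1-\Delta/2)\widehat S$, reduce it as a cherry. Otherwise, take a triple $(u;a,b)$ with estimated score $\widehat S$ and remove $u$. During reassembly, restore $u$ below a new hybrid whose parents subdivide the edges entering $a$ and $b$.

Take $\eps=\Delta e^{-4g}/20$ and assume $\ecal(\eps)$. At a given stage, put $\zeta=\Delta s_*/20$. By Lemma~\ref{lem:early}(1), pair scores are estimated to within $\zeta$ and triple scores to within $3\zeta$. In particular, $|\widehat S-s_*|\le3\zeta$.

A pair that passes the test has true score at least
\[
(1-\Delta/2)(s_*-3\zeta)-\zeta\ge s_*-14\zeta>(1-\Delta)s_*,
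\]
so it is a cherry. Suppose that no pair passes. Then $\widehat S$ is attained by a triple, whose true score is at least $\widehat S-3\zeta\ge s_*-6\zeta>(1-\Delta)s_*$. If this triple were not a trio, Proposition~\ref{prop:score} would give a cherry with estimated score at least $\widehat S-4\zeta$. But
\[
(\Delta/2)\widehat S\ge(\Delta/2)(s_*-3\zeta)\ge9\zeta,
\]
so that cherry would have passed the test. Hence the triple is a trio.

By induction, every iteration performs a reduction, and reassembly reverses it. The number of loci is $O(B^4e^{8g}\Delta^{-2}\ln(n/\delta))$. For $f\le g<g^*$ we have $\Delta\ge2\gamma fe^{-2f}\ge\gamma f$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The two proofs use $g<g^*$ only in bounding the number of loci. For $g\ge g^*$, the factor $B^{4m}$ is polynomial in $n$. If two networks in the class gave the same law to a locus, then taking $\delta<1/2$ would show that their topologies coincide.
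\end{proof}

\subsection{Short Edges Are Not Enough}

The obstruction is a pair of lineages that hybridize repeatedly without speciating. Their hybrids record the states of the two lineages, but do not record which lineage carries which state.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We build a network in which all tree edges have length $\ell$. Take two paths $a_{J+1},a_J,\ldots,a_0$ and $b_{J+1},b_J,\ldots,b_0$, with $t(a_j)=t(b_j)=j\ell$. The vertices $a_0$ and $b_0$ are leaves, and the root has children $a_{J+1}$ and $b_{J+1}$. The second child of each of $a_{J+1}$ and $b_{J+1}$ is the root of a complete binary tree with $2^J$ leaves. For $1\le j\le J$, the vertices $a_j$ and $b_j$ have a common hybrid child $h_j$ at date $j\ell$, with inheritance probabilities $1/2$. The child of $h_j$ is the root of a complete binary tree with $2^{j-1}$ leaves.

This network $N$ is normal and temporal, and it has $2+2^{J+1}+(2^J-1)=n$ leaves. Let $N'$ be obtained by exchanging the labels of $a_0$ and $b_0$. The two networks have different vertical forests, and hence different topologies.

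With infinite coalescence rates, a locus can be generated from the root downward. Each vertex carries a word in $\{\pm1\}^m$. Words mutate along tree edges, and each hybrid copies the word of a uniformly chosen parent. Let $I$ be the largest $j\in\{1,\ldots,J\}$ for which $a_j$ and $b_j$ carry the same word, if there is one.

When $I$ exists, exchange the words of $a_j$ and $b_j$ for all $j<I$, and reverse the choice of parent at $h_j$ for $1\le j<I$. Given everything at dates $\ge I\ell$, the two paths start from the same word and evolve symmetrically. This transformation therefore preserves the law of the process. It exchanges the words of $a_0$ and $b_0$ and leaves the words of all other leaves unchanged. So the total variation distance between the laws of one locus under $N$ and $N'$ is at most the probability that $I$ does not exist.

Let $\beta=(1-e^{-2\ell})/2$. Whatever the words at $a_{j+1}$ and $b_{j+1}$, the words at $a_j$ and $b_j$ agree at each site with probability at least $\beta$, independently across sites. Hence $I$ fails to exist with probability at most
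\[
(1-\beta^m)^J=\Big(\frac{n-1}3\Big)^{-c},\qquad c=-\log_2(1-\beta^m)>0.
\]
For $k$ loci the total variation distance is at most $k$ times this quantity. A method that succeeds with probability $2/3$ on both networks requires a distance of at least $1/3$.
\end{proof}

\subsection{Beyond Normal Clock-Like Networks?}

Normality cannot simply be dropped. Consider the network on two leaves in which the root has a tree child $p$ and a hybrid child $h$, the children of $p$ are $h$ and one leaf, and the child of $h$ is the other leaf. Exchanging the two labels changes the topology. It does not change the law of the data, since a gene tree on two leaves is determined by the date of its root.

The clock is used in two places. It allows the weights of $Y_u$ to depend on the topology alone, and it ensures that a closest pair lies at the bottom of the current stage. The theorem of~\cite{DMR11} for trees and the level-1 bounds of~\cite{FHI25} do not assume a clock, and we have not removed that assumption for networks of higher level.

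\section{Conclusion}

For clock-like normal networks, the transition between logarithmic and polynomial data occurs at the Kesten--Stigum length, measured between speciations. Several questions remain open:
\begin{itemize}
\item Can the clock be removed, perhaps by combining the witness test with the collision removal of~\cite{DMR11}?
\item Does one site per locus suffice for all networks in $\ncal(f,g,\gamma,\infty)$?
\item The constant in Theorem~\ref{thm:main} is exponential in the locus length $m$. Can it be made polynomial in $1/f$, as it is in Theorem~\ref{thm:single}?
\item Under what conditions on the arrangement of the hybrids can hybridizations replace speciations in the bound on branches?
\end{itemize}

\begin{thebibliography}{AABR25}\small

\bibitem[AABR25]{AABR25} E.~S. Allman, C.~An\'e, H.~Ba\~nos, and J.~A. Rhodes. Beyond level-1: Identifiability of a class of galled tree-child networks. \emph{Bull. Math. Biol.}, 2025.

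\bibitem[ABR22]{ABR22} E.~S. Allman, H.~Ba\~nos, and J.~A. Rhodes. Identifiability of species network topologies from genomic sequences using the logDet distance. \emph{J. Math. Biol.}, 84, 2022.

\bibitem[BHMS18]{BHMS18} M.~Bordewich, K.~T. Huber, V.~Moulton, and C.~Semple. Recovering normal networks from shortest inter-taxa distance information. \emph{J. Math. Biol.}, 77, 2018.

\bibitem[BSS06]{BSS06} M.~Baroni, C.~Semple, and M.~Steel. Hybrids in real time. \emph{Syst. Biol.}, 55, 2006.

\bibitem[DMR11]{DMR11} C.~Daskalakis, E.~Mossel, and S.~Roch. Evolutionary trees and the Ising model on the Bethe lattice: A proof of Steel's conjecture. \emph{Probab. Theory Related Fields}, 149, 2011. arXiv:math/0509575.

\bibitem[EFG$^+$25]{EFG25} A.~K. Englander, M.~Frohn, E.~Gross, N.~Holtgrefe, L.~van Iersel, M.~Jones, and S.~Sullivant. Identifiability of phylogenetic level-2 networks under the Jukes--Cantor model. Preprint, 2025.

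\bibitem[ESSW99]{ESSW99} P.~L. Erd\H{o}s, M.~A. Steel, L.~A. Sz\'ekely, and T.~J. Warnow. A few logs suffice to build (almost) all trees (I). \emph{Random Structures Algorithms}, 14, 1999.

\bibitem[FHI$^+$25]{FHI25} M.~Frohn, N.~Holtgrefe, L.~van Iersel, M.~Jones, and S.~Kelk. Bounds on the sequence length sufficient to reconstruct binary level-1 phylogenetic networks under the CFN model. Preprint, 2025.

\bibitem[FJRY20]{FJRY20} T.~Flouri, X.~Jiao, B.~Rannala, and Z.~Yang. A Bayesian implementation of the multispecies coalescent model with introgression for phylogenomic analysis. \emph{Mol. Biol. Evol.}, 37, 2020.

\bibitem[FM18]{FM18} A.~Francis and V.~Moulton. Identifiability of tree-child phylogenetic networks under a probabilistic recombination-mutation model of evolution. \emph{J. Theoret. Biol.}, 446, 2018.

\bibitem[GIJ$^+$21]{GIJ21} E.~Gross, L.~van Iersel, R.~Janssen, M.~Jones, C.~Long, and Y.~Murakami. Distinguishing level-1 phylogenetic networks on the basis of data generated by Markov processes. \emph{J. Math. Biol.}, 83, 2021.

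\bibitem[JNST06]{JNST06} G.~Jin, L.~Nakhleh, S.~Snir, and T.~Tuller. Maximum likelihood of phylogenetic networks. \emph{Bioinformatics}, 22, 2006.

\bibitem[Kin82]{Kin82} J.~F.~C. Kingman. The coalescent. \emph{Stochastic Process. Appl.}, 13, 1982.

\bibitem[KS66]{KS66} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37, 1966.

\bibitem[LM19]{LM19} G.~Lugosi and S.~Mendelson. Mean estimation and regression under heavy-tailed distributions: A survey. \emph{Found. Comput. Math.}, 19, 2019.

\bibitem[Mos04]{Mos04} E.~Mossel. Phase transitions in phylogeny. \emph{Trans. Amer. Math. Soc.}, 356, 2004.

\bibitem[MR10]{MR10} E.~Mossel and S.~Roch. Incomplete lineage sorting: Consistent phylogeny estimation from multiple loci. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 7, 2010.

\bibitem[Roc10]{Roc10} S.~Roch. Toward extracting all phylogenetic information from matrices of evolutionary distances. \emph{Science}, 327, 2010.

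\bibitem[Wil10]{Wil10} S.~J. Willson. Properties of normal phylogenetic networks. \emph{Bull. Math. Biol.}, 72, 2010.

\bibitem[Wil13]{Wil13} S.~J. Willson. Reconstruction of certain phylogenetic networks from their tree-average distances. \emph{Bull. Math. Biol.}, 75, 2013.

\bibitem[YDN12]{YDN12} Y.~Yu, J.~H. Degnan, and L.~Nakhleh. The probability of a gene tree topology within a phylogenetic network with applications to hybridization detection. \emph{PLoS Genet.}, 8, 2012.

\end{thebibliography}

\end{document}
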